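\documentclass{article}
\usepackage{amsmath, amsthm, a4, amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Bad}{Bad}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The Voronoi uniqueness threshold vanishes\\ on every non-amenable direct product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the uniqueness threshold $p_u(\lambda)$ of Bernoulli--Voronoi percolation tends to zero with the intensity $\lambda$ on every non-amenable direct product of two infinite Cayley graphs. D'Achille, Greb\'ik, Khezeli, Recke and Wilkens had shown this for products of regular trees of equal degree. When the volume growth is regular, we obtain the bound $p_u(\lambda)\in O(1/\log(1/\lambda))$, which also holds for strong products and for products of symmetric spaces such as $\mathbb H_2\times\mathbb R$. This order is attained on $\TT_3\times\mathbb Z$ and on $\TT_3\times\TT_4$. As an application, every non-amenable product of two infinite finitely generated groups has the FIID sparse unique infinite cluster property.
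\end{abstract}

\section{Introduction}\label{sec:intro}

{\bf Voronoi percolation} starts from a random set of {\bf nuclei}. In the Poisson--Voronoi model they form a Poisson process of intensity $\lambda$ on a manifold, and in the Bernoulli--Voronoi model each vertex of a graph is a nucleus independently with probability $\lambda$. Every nucleus is black with probability $p$ and white otherwise, and every point takes the color of its nearest nucleus. The components of the black set are the {\bf clusters}. We study the {\bf uniqueness threshold}
$$
p_u(\lambda)\coloneqq\inf\big\{p:\PP(\text{there is exactly one unbounded cluster})>0\big\}
$$
as $\lambda\to0$.

In the hyperbolic plane $p_u(\lambda)\to1$, by work of Benjamini and Schramm \cite{BS01}. Irlbeck and M\"uller \cite{IM26} recently showed that $p_u$ stays away from zero in each hyperbolic space $\mathbb H_d$. On the other hand, Greb\'ik and Recke \cite{GR25} discovered that $p_u(\lambda)\to0$ in symmetric spaces of higher rank semisimple Lie groups with property~(T). D'Achille, Greb\'ik, Khezeli, Recke and Wilkens \cite{DGKRW} proved the same for products of two symmetric spaces of non-compact type, and for the graphs $(\TT_d)^k$, where $\TT_d$ is the $d$-regular tree, $d\ge3$ and $k\ge2$. They also outline how to allow one more factor with growth $O((d-1)^r)$.

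These proofs use that any two cells of the ideal Poisson--Voronoi tessellation (IPVT), the limit at $\lambda=0$, have an unbounded common border. This phenomenon was found by Fr\k{a}czyk, Mellick and Wilkens \cite{FMW23}. It is noted in \cite{DGKRW} that it fails already for $\TT_3\times\TT_4$. Our main result is that the threshold vanishes regardless.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be infinite Cayley graphs, at least one of them non-amenable. Then $p_u(\lambda)\to0$ as $\lambda\to0$ on the direct product $X\times Y$.
\end{theorem}

Under an assumption on volume growth we get a rate, and we can treat other product metrics. Let $h_X\coloneqq\lim_r r^{-1}\log|B_r^X|$ be the growth rate of balls in $X$. We say that $X$ has {\bf regular growth} if $h_X>0$ and $|B_r^X|\in\Theta(r^\alpha e^{h_Xr})$ for some $\alpha\ge0$. Examples are non-amenable products of regular trees and symmetric spaces of non-compact type. All symmetric spaces below are simply connected, non-positively curved and of positive dimension.

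\begin{theorem}\label{thm:rate}
Let $M$ be the direct or strong product of two infinite Cayley graphs $X,Y$, or the Riemannian product of two symmetric spaces $X,Y$. Suppose that $X$ has regular growth, and that $Y$ either has regular growth or satisfies $h_Y<h_X$. Then
$$
p_u(\lambda)\in O\Big(\frac1{\log(1/\lambda)}\Big)\qquad\text{as }\lambda\to0.
$$
\end{theorem}

This quantifies \cite[Theorems 1, 2 and 4]{DGKRW}. The order in Theorem~\ref{thm:rate} cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$. Let $Y$ be an infinite Cayley graph of subexponential growth, or a direct product of infinite regular trees of degrees less than $d$. On the direct product $\TT_d\times Y$ we have $p_u(\lambda)\in\Theta(1/\log(1/\lambda))$ as $\lambda\to0$.
\end{theorem}

Euclidean factors are allowed in Theorem~\ref{thm:rate}. Together with \cite{GR25}, it therefore covers all non-flat symmetric spaces of higher rank, including $\mathbb H_d\times\mathbb R^k$.

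\begin{theorem}\label{thm:symm}
Let $M$ be a non-flat symmetric space of rank at least two. Then $p_u(\lambda)\to0$ as $\lambda\to0$. If $M$ is reducible, then $p_u(\lambda)\in O(1/\log(1/\lambda))$.
\end{theorem}

The first question in \cite[Section 6]{DGKRW} asks for $\liminf_{\lambda\to0}p_u(\lambda)$ on the strong product of $\TT_d$ and $\mathbb Z$. By Theorem~\ref{thm:rate}, the answer is $0$ for $d\ge3$. It is observed there that the IPVT of this graph has uniqueness threshold $1$. Given that observation, the threshold jumps from $0$ to $1$ at $\lambda=0$, which answers the third question of that section positively.

\subsection{Uniqueness without unbounded borders}

Let us explain the mechanism informally. Choose $t$ so that a ball of radius $t$ contains about one nucleus, and draw a ball of radius $t$ around each black nucleus. On $\TT_d\times\mathbb Z$, with $h=\log(d-1)$, a horizontal segment of length $n\le2t$ lies in one such ball with probability of order $pe^{-hn/2}$.

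The exponent $h/2$ is critical for uniqueness, because there are about $e^{hn}$ segments of length $n$. If connection probabilities decay with a smaller exponent, then clusters at two different heights can follow a common path to infinity, and they will meet. For Bernoulli percolation on $\TT_d\times\mathbb Z$, this role of $h/2$ is known from the work of Schonmann \cite{Sch99} and of Hutchcroft and Pan \cite{HP24}. Letting two clusters shadow each other is the method of Peres \cite{P00}, which is also used in \cite{DGKRW}. Theorem~\ref{thm:criterion} is a version for arbitrary products.

Thus a single ball is critical up to the factor $p$, and it is so at each of about $t$ length scales. A long segment can be covered by a chain of balls with a free choice of scale for each ball. This choice outweighs the factor $p$ once $pt$ is large, and Theorem~\ref{thm:rate} follows.

\subsection{Remarks on general Cayley graphs}

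For a general group we have little control over the ratios $|B_{t-s}|/|B_t|$, so this count may fail for some radii $t$. A similar difficulty appears in \cite{K25}, where it is avoided by changing the shape of the balls. In the Voronoi model the balls are prescribed.

We prove Theorem~\ref{thm:main} by contradiction. In the absence of uniqueness, a count of clusters in the spirit of Burton and Keane \cite{BK89} limits the ways in which balls of radius $t$ can overlap. This lets us replace geodesics by the paths of a Markov chain, whose steps are initial segments of random elements of $B_t$. Each scale is again critical. This time the reason is the symmetry of $B_t$ under inversion, and no growth estimate is needed.

\subsection{Applications to FIID sparse unique infinite clusters}

A finitely generated group has the {\bf FIID sparse unique infinite cluster property} if one of its Cayley graphs carries factor of iid bond percolations with a unique infinite cluster and arbitrarily small expected degree. Pete and Rokob \cite[Question 1.5]{PR25} asked for non-amenable examples. Certain lattices and products of trees were supplied in \cite{GR25,DGKRW}. As noted in those papers, the property follows from $p_u(\lambda)\to0$: the subgraph induced by the black vertices is a factor of iid, and its expected degree is at most $p$ times the degree of the graph. Hence Theorem~\ref{thm:main} gives the following.

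\begin{corollary}\label{cor:FIID}
Every non-amenable direct product of two infinite finitely generated groups has the FIID sparse unique infinite cluster property.
\end{corollary}

The property implies fixed price one, see \cite[Section 1.1]{GR25}. Fixed price one for direct products is a theorem of Khezeli \cite{K25}; see also Bevilacqua and Bowen \cite{BB25} and Slutsky \cite{Sl26}. The construction in \cite{K25} passes to a weak limit of factors of iid, and the one in \cite{Sl26} uses long edges. Corollary~\ref{cor:FIID} provides factor of iid subgraphs of a fixed Cayley graph.

\medskip
{\noindent\bf Notation.} Cayley graphs are taken with respect to finite symmetric generating sets. The direct, Riemannian and strong products are the $L^1$-, $L^2$- and $L^\infty$-products of the metrics. Throughout, $M=X\times Y$ is a product of one of the three kinds in Theorem~\ref{thm:rate}, with no growth assumption unless stated. We write $|A|$ for the volume or cardinality of a set, $o$ for the origin, $|v|\coloneqq\dist(o,v)$, $B_r(v)$ for the closed ball and $B_r\coloneqq B_r(o)$. Balls of negative radius are empty. We identify $X$ with $X\times\{o\}$ and $Y$ with $\{o\}\times Y$.

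If $X$ is a Cayley graph, $\Gamma_X$ denotes its group. If $X$ is a symmetric space, $\Gamma_X$ is a discrete group of isometries acting freely and co-compactly, which exists by \cite{B63}. We identify $\Gamma_X$ with the orbit of $o$, so that $|\Gamma_X\cap B^X_r|=e^{h_Xr+o(r)}$. The same applies to $Y$, and $\Gamma\coloneqq\Gamma_X\times\Gamma_Y$.

\section{Voronoi percolation on products}\label{sec:basic}

\subsection{Description of the model}

Both models can be described with Poisson processes. Put $\mu\coloneqq\lambda$ on a manifold and $\mu\coloneqq-\log(1-\lambda)$ on a graph. The black and white nuclei are independent Poisson processes of intensities $p\mu$ and $(1-p)\mu$. On a manifold, a point is black if one of its nearest nuclei is black. On a graph, the nuclei carry iid uniform labels, and a vertex takes the color of the nucleus with the smallest label among the nearest ones. Only the smallest label at each vertex matters, so this is the Bernoulli--Voronoi model of \cite{DGKRW}.

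An event is {\bf increasing} if it is preserved by adding black nuclei and by deleting white nuclei. An example is the event $\{u\leftrightarrow v\}$ that a black path joins $u$ and $v$. Increasing events are positively correlated by the FKG-inequality \cite[Theorem 20.4]{LP18}.

\subsection{The uniqueness threshold}

There is {\bf long-range order} if $\inf_{u,v\in M}\PP(u\leftrightarrow v)>0$.

\begin{theorem}[\textsc{Uniqueness and long-range order}]\label{thm:LRO}
For every $\lambda$, the threshold $p_u(\lambda)$ is the infimum of those $p$ for which there is long-range order.
\end{theorem}

For Cayley graphs this is \cite[Theorem 8]{DGKRW}, and for symmetric spaces of non-compact type it is \cite[Theorem 1.9]{GR25}. Appendix~\ref{app} gives a proof that allows Euclidean factors.

We will use the following normalization. For $t\ge2$ (an integer in the graph case) and $q>0$, put $U\coloneqq B_t$. The {\bf $(t,q)$-model} has white intensity $1/|U|$ and black intensity $q/|U|$. Its two-point function is denoted by $\tau_q(u,v)$, and $\tau_q(v)\coloneqq\tau_q(o,v)$. It is positive, and the FKG-inequality gives
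\begin{equation}\label{eq:FKG}
\tau_q(u,w)\ge\tau_q(u,v)\tau_q(v,w).
\end{equation}
For small $\lambda$, let $t_\lambda$ be the largest radius with $\mu|B_{t_\lambda}|\le1$. Then $\mu|B_{t_\lambda}|\ge1/\Delta$, where $\Delta=|B_1|$ on a graph and $\Delta=1$ on a manifold. By monotonicity and Theorem~\ref{thm:LRO},
\begin{equation}\label{eq:reduction}
\text{long-range order in the $(t_\lambda,q)$-model implies }p_u(\lambda)\le\Delta q.
\end{equation}

\subsection{Chains of nuclei}

Consider the $(t,q)$-model with $q\le1$ and put $\kappa\coloneqq q/10$. A point $v$ is {\bf clear} if $B_t(v)$ contains no white nucleus. Any $k$ given points are all clear with probability at least $e^{-k}$. If $v$ is clear and $z\in B_t(v)$ is a black nucleus, then every geodesic from $v$ to $z$ is black. Indeed, for $u$ on the geodesic, the ball of radius $\dist(u,z)$ around $u$ lies in $B_t(v)$.

Fix a base point $v_0$. A {\bf chain} of length $k\ge1$ is a sequence of black nuclei $z_1,\ldots,z_k$ with $z_1\in B_t(v_0)$ and $\dist(z_i,z_{i+1})\le2t$. For a Borel set $I\subset M$, let $k(I)\le\infty$ be the least length of a chain ending in $I$. Define
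$$
\Phi(I)\coloneqq\EE\big[e^{-k(I)}\big],\qquad F(x)\coloneqq\Phi(B_{2t}(x)).
$$
The function $\Phi$ is monotone in $I$.

\begin{lemma}[\textsc{Extending chains}]\label{lm:chains}
The following hold:
\begin{itemize}
\item[{\rm(i)}] $\tau_q(v_0,v)\ge e^{-1}\Phi(B_t(v))$,
\item[{\rm(ii)}] $\Phi(I)\ge\kappa\,|I\cap B_t(v_0)|/|U|$,
\item[{\rm(iii)}] if $|I|\le|U|$, then $\Phi(I)\ge\frac{\kappa}{|U|}\int_IF(x)\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Condition on the black nuclei and take a shortest chain ending in $B_t(v)$, of length $k$. For each consecutive pair of nuclei choose a point within distance $t$ of both. If these $k-1$ points and $v_0,v$ are clear, then $v_0\leftrightarrow v$.

(ii). We have $k(I)=1$ as soon as $I\cap B_t(v_0)$ contains a black nucleus.

(iii). Let $k'(x)$ be the least length of a chain that avoids $I$ and ends in $B_{2t}(x)$. It is independent of the nuclei in $I$. If $I$ contains exactly one black nucleus, located at $x$, then $k(I)\le k'(x)+1$. Since $q|I|/|U|\le1$, this gives
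$$
\Phi(I)\ge\frac{qe^{-2}}{|U|}\int_I\EE\big[e^{-k'(x)}\big]dx.
$$
A shortest chain ending in $B_{2t}(x)$ either avoids $I$ or has an initial part ending in $I$. Hence $F(x)\le\EE[e^{-k'(x)}]+\Phi(I)$. Substituting this gives (iii), because $e^2+1<10$.
\end{proof}

\section{From horizontal connections to global uniqueness}\label{sec:criterion}

For a finite set $S\subset\Gamma_X$, define
$$
W_n(g)\coloneqq\max\Big\{\prod_{i=1}^n\tau_q(\sigma_i)^2:\sigma_i\in S,\ \sigma_1\cdots\sigma_n=g\Big\},\qquad Z_n\coloneqq\sum_{g\in\Gamma_X}W_n(g),
$$
where $\max\emptyset=0$ and $Z_0=1$.

\begin{theorem}[\textsc{Criterion for long-range order}]\label{thm:criterion}
If $\limsup_nZ_n^{1/n}>1$ for some finite $S\subset\Gamma_X$, then the $(t,2q)$-model has long-range order. The same holds with $Y$ in place of $X$.
\end{theorem}

The proof combines shadowing \cite{P00} with a second moment argument of the kind behind Lyons' bound on $p_c$ in terms of growth \cite{L95}.

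\begin{proof}
Call a point {\bf $R$-black} if it is black and has a black nucleus within distance $R$. Let $w(\sigma)$ be the square of the probability that $o$ and $\sigma$ are joined by a path of $R$-black points inside $B_R$. Then $w(\sigma)\uparrow\tau_q(\sigma)^2$ as $R\to\infty$. We may therefore fix $R\ge1$ such that the hypothesis holds with $w$ in place of $\tau_q^2$, and we redefine $W_n$ and $Z_n$ accordingly. Choose $\vartheta>1$ such that $\vartheta^{-n}Z_n$ is unbounded. Infinitely many $n$ then satisfy
\begin{equation}\label{eq:record}
Z_{n-j}\le\vartheta^{-j}Z_n\qquad(0\le j\le n).
\end{equation}

{\em Step 1} (Vertical pairs). Fix $y,y'\in Y$, a geodesic $[y,y']$, and $n$ as in \eqref{eq:record}. For each $g$ with $W_n(g)>0$, fix an optimal factorization, with partial products $o=g_0,g_1,\ldots,g_n=g$. For $i<n$, let $E_i^g$ be the event that, for both $z\in\{y,y'\}$, an $R$-black path inside $B_R((g_i,z))$ joins $(g_i,z)$ to $(g_{i+1},z)$. By the FKG-inequality, $\PP(E_i^g)\ge w(g_i^{-1}g_{i+1})$. Let $E_n^g$ be the event that $\{g\}\times[y,y']$ is $R$-black. Its probability $\eta>0$ does not depend on $g$ or $n$.

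Each $E_i^g$ is increasing and depends only on nuclei whose first coordinate is within $2R$ of $g_i$. The event $E^g\coloneqq\bigcap_{i\le n}E_i^g$ implies $y\leftrightarrow y'$. Put
$$
N\coloneqq\sum_gW_n(g)\frac{\one_{E^g}}{\PP(E^g)},\qquad\text{so that}\quad\EE N=Z_n.
$$
Given $g,g'$, choose indices $(i,j)$ with $\dist(g_i,g'_j)\le4R$ and $\max\{i,j\}$ as large as possible. At the price of a factor $2$ in $\EE N^2$, we may consider only those pairs $(g,g')$ for which we can take $i\le j$. The family $(E_l^{g'})_{l>j}$ is then independent of $E^g$. By the FKG-inequality,
$$
W_n(g')\frac{\PP(E^g\cap E^{g'})}{\PP(E^g)\PP(E^{g'})}\le\frac{W_n(g')}{\prod_{l\le j}\PP(E_l^{g'})}\le
\begin{cases}W_{n-j-1}\big((g'_{j+1})^{-1}g'\big)&\text{if }j<n,\\1/\eta&\text{if }j=n.\end{cases}
$$
Given $g$ and $j$, there are at most $C(j+1)$ possibilities for $g'_{j+1}$ in the first case, and for $g'$ in the second. Here $C$ depends only on $X$, $S$ and $R$. Therefore
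$$
\EE N^2\le2CZ_n\Big(\sum_{j=1}^njZ_{n-j}+\frac{n+1}\eta\Big)\le2CZ_n^2\Big(\sum_{j\ge1}j\vartheta^{-j}+\frac{n+1}{\eta\vartheta^n}\Big).
$$
We use $\PP(N>0)\ge(\EE N)^2/\EE N^2$ and let $n\to\infty$. This yields $\tau_q(y,y')\ge c$, where $c\coloneqq(2C\sum_jj\vartheta^{-j})^{-1}$ does not depend on $y,y'$. By homogeneity, the bound holds in every fiber $\{x\}\times Y$.

\medskip
{\em Step 2} (Horizontal pairs). Fix $x,x'\in X$ and $y\in Y$. Choose $y_1,y_2,\ldots\in Y$ at mutual distances greater than $2$. The event $A_i$ that $(x,y)\leftrightarrow(x,y_i)$ and $(x',y)\leftrightarrow(x',y_i)$ has probability at least $c^2$.

Add independent black nuclei of intensity $q/|U|$. Let $D_i$ be the event that $[x,x']\times\{y_i\}$ is $1$-black in the configuration formed by the white nuclei and the added ones. Given the old configuration, the $D_i$ are independent. Their conditional probabilities $\pi_i$ are identically distributed and a.s.\ positive: on a graph it suffices to add a nucleus of small label at every vertex of the segment, and on a manifold the segment is a.s.\ at positive distance from the white nuclei.

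Choose $\pi>0$ with $\PP(\pi_i<\pi)\le c^2/2$. With probability at least $c^2/2$, the event $A_i\cap\{\pi_i\ge\pi\}$ occurs for infinitely many $i$, and then a.s.\ $D_i$ occurs for one of them. Thus $\tau_{2q}((x,y),(x',y))\ge c^2/2$. By \eqref{eq:FKG} we get $\tau_{2q}\ge c^3/2$ everywhere.
\end{proof}

\section{The logarithmic rate}\label{sec:rate}

\subsection{Covering geodesics}

Write $U=\bigcup_{y\in B_t^Y}B^X_{r(y)}\times\{y\}$, and define
$$
U_s\coloneqq\bigcup_{y\in B_t^Y}B^X_{r(y)-s}\times\{y\},\qquad G_X(t)\coloneqq\sum_{s=1}^{\lfloor t\rfloor}e^{h_Xs}\frac{|U_s|}{|U|}.
$$
In a direct product, $U_s=B_{t-s}$.

\begin{proposition}\label{prop:geodesic}
Let $h_X>0$ and $q\le1$. If $qG_X(t)>10/(1-e^{-h_X})$, then the $(t,2q)$-model has long-range order.
\end{proposition}

\begin{proof}
By continuity there is $\beta\in(0,h_X/2)$ with
\begin{equation}\label{eq:beta}
\kappa(1-e^{-2\beta})\sum_{s=1}^{\lfloor t\rfloor}e^{2\beta s}\frac{|U_s|}{|U|}\ge1.
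\end{equation}
Take the base point $o$ and put $f(v)\coloneqq\Phi(B_t(v))$. Note that $F\ge f(v)$ on $B_t(v)$. We claim that, for some $c=c(t,q)>0$,
\begin{equation}\label{eq:decay}
f(v)\ge ce^{-\beta|v|}\qquad\text{for all }v\in X.
\end{equation}
Lemma~\ref{lm:chains} gives $f(o)\ge\kappa$, and $f(v)\ge\kappa f(v')|B_{t-1}|/|U|$ whenever $\dist(v,v')\le1$. So we can choose $c$ such that \eqref{eq:decay} holds for $|v|\le2t$.

For $|v|>2t$ we use induction on $\lfloor|v|\rfloor$. Let $v_j$ be the point at distance $j$ from $v$ on a geodesic in $X$ from $v$ to $o$. For $1\le s\le t$, the set $I_s\coloneqq B_t(v)\cap B_t(v_{2s})$ contains a translate of $U_s$ centered at $v_s$. On $I_s$ we have $F\ge f(v_{2s})\ge ce^{-\beta|v|}e^{2\beta s}$. Comparing a geometric sum with its largest term, we get
$$
F\ge ce^{-\beta|v|}(1-e^{-2\beta})\sum_se^{2\beta s}\one_{I_s}.
$$
Now Lemma~\ref{lm:chains}~(iii) with $I=B_t(v)$, together with \eqref{eq:beta}, gives \eqref{eq:decay}.

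Let every point of $X$ be within distance $D$ of $\Gamma_X$, and take $S=\Gamma_X\cap B^X_{r+2D}$ for an integer $r$. Every element of $\Gamma_X\cap B^X_{rn}$ is a product of $n$ elements of $S$. By \eqref{eq:decay} and Lemma~\ref{lm:chains}~(i),
$$
\limsup_nZ_n^{1/n}\ge(c/e)^2e^{-2\beta(r+2D)}e^{h_Xr}.
$$
This exceeds $1$ for large $r$, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{A matching lower bound}

Let $P_r$ be the operator on $\ell^2(\TT_d)$ with kernel $\one\{\dist\le r\}$, and let $S_j$ be the operator on $\ell^2(Y)$ with kernel $\one\{\dist=j\}$. We use the classical estimate
\begin{equation}\label{eq:Haagerup}
\|P_r\|\le C(r+1)(d-1)^{r/2}\qquad(r\ge0),
\end{equation}
see \cite[Chapter II]{FTN91}. As in \cite{IM26}, we reduce dependencies by counting only paths without shortcuts.

\begin{proposition}\label{prop:lower}
In the setting of Theorem~\ref{thm:sharp}, there is $c>0$ such that $p_u(\lambda)\ge c/t_\lambda$ for all small $\lambda$.
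\end{proposition}

\begin{proof}
Write $t=t_\lambda$ and let $p\le1/2$. For both kinds of $Y$ we have $\mu\in\Theta((d-1)^{-t})$ and
\begin{equation}\label{eq:Ysum}
\sum_j(d-1)^{-j/2}\|S_j\|<\infty.
\end{equation}
Indeed, $\|S_j\|\le|B_j^Y|$ suffices for subexponential growth. For a product of trees, \eqref{eq:Haagerup} bounds $\|S_j\|$ by a polynomial in $j$ times $(d-2)^{j/2}$.

Call a ball $B_r(u)$ a {\bf hole} if $r>t$ and $B_{r-3}(u)$ contains no white nucleus. Two black nuclei are {\bf linked} if they are within distance $2t$ or lie in a common hole. If adjacent black vertices $u,u'$ take their colors from the nuclei $x,x'$, then $x$ and $x'$ are linked: both lie in $B_r(u)$ for $r=\dist(u,x)+2$, and $B_{r-3}(u)$ contains no nucleus.

Consider a shortest sequence of links between two black nuclei. Its nuclei occupy distinct vertices. Choose a hole for each link of length greater than $2t$. None of these holes contains another, since otherwise the sequence could be shortened.

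Fix an end of $\TT_d$. For a hole $B_r((u_1,u_2))$, consider the set of $(d-1)^{r-3}$ points $(v,u_2)$ where $v$ is a descendant of $u_1$ in generation $r-3$. This set contains no white nucleus. If two such sets meet, then one of the two holes contains the other. So the sets are disjoint for our holes. By a union bound, the probability that black nuclei at $x$ and $x'$ are joined by a sequence of links is at most $T(x,x')$, where
$$
T\coloneqq\sum_{n\ge0}(p\mu A)^n,\qquad A\coloneqq A_0+\sum_{k\ge1}e^{-c(d-1)^k}A_k.
$$
Here $A_0(x,x')\coloneqq\one\{\dist(x,x')\le2t\}$, and for $k\ge1$,
$$
A_k(x,x')\coloneqq|B_{t+k}(x)\cap B_{t+k}(x')|\,\one\{\dist(x,x')>2t\}.
$$

We have $A_0=\sum_jP_{2t-j}\otimes S_j$. To bound $A_k(x,x')$, fix a point of $Y$ at distances $j$ and $j'$ from the second coordinates of $x$ and $x'$. The possible first coordinates form the intersection of two balls in $\TT_d$, with radii $t+k-j$ and $t+k-j'$, whose centers are more than $2t-j-j'$ apart. By the four-point condition in a tree, this intersection has diameter less than $2k$. Hence, entrywise,
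$$
A_k\le d^{2k}\sum_{j,j'}P_{2t+2k-j-j'}\otimes S_jS_{j'}.
$$
By \eqref{eq:Haagerup} and \eqref{eq:Ysum}, $\|A_k\|\le Cd^{3k}(t+k)(d-1)^t$ for all $k\ge0$. Thus $\mu\|A\|\le C't$.

If $p<1/(C't)$, then $T$ is a bounded invariant operator, so $T(x,x')\to0$ as $\dist(x,x')\to\infty$. For every $R$,
$$
\PP(o\leftrightarrow v)\le2e^{-\mu|B_R|}+\sum_{x\in B_R,\ x'\in B_R(v)}T(x,x').
$$
Letting $|v|\to\infty$ and then $R\to\infty$ shows that there is no long-range order. Theorem~\ref{thm:LRO} completes the proof.
\end{proof}

\section{Long-range order for all non-amenable direct products}\label{sec:general}

In this section $M$ is a non-amenable direct product of two infinite Cayley graphs. We identify $M$ with $\Gamma$, so that $B_r(v)=vB_r$. Non-amenability gives $\gamma>1$ such that
\begin{equation}\label{eq:expansion}
|AB_s|\ge\gamma^s|A|\qquad\text{for all finite }A\subset\Gamma\text{ and integers }s\ge0.
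\end{equation}

\begin{theorem}\label{thm:general}
For every $q\in(0,1]$, the $(t,8q)$-model has long-range order for all sufficiently large $t$.
\end{theorem}

Fix $q$, and suppose for a contradiction that there is an infinite set $\mathcal T$ of radii $t$ for which the $(t,8q)$-model has no long-range order. {\em All statements in this section concern sufficiently large $t\in\mathcal T$.} Constants may depend on $M$ and $q$. They do not depend on $t$ unless this is indicated.

\subsection{Scattered measures}

A finitely supported probability measure $\rho$ on $\Gamma$ is {\bf $K$-scattered} if
$$
|AU|\ge K\rho(A)|U|\qquad\text{for all finite }A\subset\Gamma.
$$
This property is invariant under left translations. If $\rho$ is $K$-scattered and $\rho'\le\rho/\alpha$ is a probability measure, then $\rho'$ is $\alpha K$-scattered.

\begin{lemma}\label{lm:shape}
After possibly exchanging $X$ and $Y$ and passing to an infinite subset of $\mathcal T$, the following hold:
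\begin{itemize}
\item[{\rm(i)}] the set $U'\coloneqq\{(x,y)\in U:|x|\ge t/4\}$ satisfies $|U'|\ge|U|/3$,
\item[{\rm(ii)}] if $h_Y=0$, there is $c>0$ such that for every $r$ the uniform measure on $B_r^Y$ is $c|B_r^Y|$-scattered.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:expansion}, $|B_{t/2}|\in o(|U|)$. Hence (i) holds for one of the two orders of the factors and infinitely many $t$. This suffices if $h_X,h_Y>0$.

Otherwise, order the factors so that $h_Y=0<h_X$. By Proposition~\ref{prop:geodesic}, $G_X$ is bounded on $\mathcal T$, so $|B^X_{t-j}|\le|B_{t-j}|\le Ce^{-h_Xj}|U|$. Since $\sum_j|B_j^Y|e^{-h_Xj}<\infty$, there is a constant $R$ such that at least half of the points $(x,y)\in U$ have $|y|\le R$. This gives (i). It also gives $|B_t^X|\ge|U|/(2|B_R^Y|)$, which implies (ii) because $|AU|\ge|A||B_t^X|$ for $A\subset\Gamma_Y$.
\end{proof}

We keep this order of the factors from now on.

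\begin{lemma}[\textsc{Passing between the factors}]\label{lm:bridge}
For all $c\in(0,1]$ and $r\in\mathbb N$ there is $K$ with the following property. Let $q'\ge q$, and let $\rho$ be a $K$-scattered measure on one factor with $\sum_v\rho(v)\tau_{q'}(v)\ge c$. Then $\tau_{2q'}(y)\ge c^2/8$ for every $y$ in the other factor with $|y|\le r$.
\end{lemma}

\begin{proof}
Choose an integer $R$ with $\gamma^{2r-R}\le c^2/2$. In the $(t,q')$-model, let $A$ be the set of $v$ in the support of $\rho$ such that $o\leftrightarrow v$, $y\leftrightarrow yv$, and $B_{t-R+2r}(v)$ contains no white nucleus. The FKG-inequality and \eqref{eq:expansion} give
$$
\EE\rho(A)\ge\sum_v\rho(v)\tau_{q'}(v)^2-c^2/2\ge c^2/2.
$$
So $\rho(A)\ge c^2/4$ with probability at least $c^2/4$. On this event,
$$
|AB_{t-R}|\ge\frac{|AU|}{|B_R|}\ge\frac{Kc^2}{4|B_R|}|U|.
$$
Add independent black nuclei of intensity $q'/|U|$. If $K$ is large, then with conditional probability at least $1/2$ one of them is within distance $t-R$ of some $v\in A$. In that case all of $B_r(v)$ is black. This ball contains $vy=yv$, so $o\leftrightarrow y$.
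\end{proof}

\begin{lemma}\label{lm:noscatter}
For every $c\in(0,1]$ there is $K$ such that $\sum_v\rho(v)\tau_q(u,v)<c$ for every $K$-scattered measure $\rho$ on $\Gamma_X$ and every $u\in\Gamma_X$.
\end{lemma}

\begin{proof}
We may take $u=o$. If the two-point function is at least $c'$ on the ball of radius $r$ in a factor with growth rate $h$, then taking this ball as $S$ gives $\limsup Z_n^{1/n}\ge(c')^2e^{hr}$. Put $c_1\coloneqq c^2/8$ and $c_2\coloneqq c_1^2/8$.

If $h_Y>0$, choose $r_1$ with $c_1^2e^{h_Yr_1}>1$, and take $K$ from Lemma~\ref{lm:bridge} for $(c,r_1)$. A measure violating the claim would give $\tau_{2q}\ge c_1$ on $B^Y_{r_1}$. Theorem~\ref{thm:criterion} would then give long-range order at $4q$, contradicting $t\in\mathcal T$.

If $h_Y=0$, choose $r_2$ with $c_2^2e^{h_Xr_2}>1$, and take $K_1$ from Lemma~\ref{lm:bridge} for $(c_1,r_2)$. By Lemma~\ref{lm:shape}~(ii), the uniform measure on $B^Y_{r_1}$ is $K_1$-scattered for some constant $r_1$. Take $K$ from Lemma~\ref{lm:bridge} for $(c,r_1)$. If the claim failed, two applications of that lemma would give $\tau_{4q}\ge c_2$ on $B^X_{r_2}$, and hence long-range order at $8q$.
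\end{proof}

\subsection{Overlaps of balls}

We now turn Lemma~\ref{lm:noscatter} into a deterministic statement. Fix $\eps\coloneqq10^{-3}$ and $\delta\coloneqq\eps^2/6$. For a finite set $H\subset\Gamma$, let $N(H)$ be the set of $v\in\Gamma_X$ such that at least $\delta|U|$ points $y\in vU$ satisfy $|B_{2t}(y)\cap H|\ge\delta|U|$. In particular, $N(H)$ contains every $v\in\Gamma_X$ with $|vU\cap H|\ge\delta|U|$.

\begin{proposition}[\textsc{No dense sets}]\label{prop:sparse}
There is a constant $K$ such that every finite non-empty $H\subset\Gamma$ contains a point $x$ for which $xU\cap N(H)$ carries no $K$-scattered measure.
\end{proposition}

\begin{proof}
Suppose that $xU\cap N(H)$ carries a $K$-scattered measure $\rho_x$ for every $x\in H$. Take white nuclei of intensity $1/|U|$. Take two independent processes of black nuclei: $\Pi$ of intensity $q/(2|U|)$ on $\Gamma$, and $\Pi_\alpha$ of intensity $\alpha/|U|$ on $H$, where $q/4\le\alpha\le q/2$.

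Form a bipartite graph by joining each clear point to all black nuclei within distance $t$. Call a component {\bf marked} if it contains a nucleus of $\Pi_\alpha$. Each marked component lies in a single cluster. Let $\mathcal M_\alpha$ be the number of marked components, and let $k_x$ be the number of those that contain a clear point of $xU$. Adding a nucleus at $x$ to $\Pi_\alpha$ changes $\mathcal M_\alpha$ by $1-k_x$. Therefore
$$
\frac{d}{d\alpha}\EE\mathcal M_\alpha=\frac1{|U|}\sum_{x\in H}(1-\EE k_x).
$$
Since $\EE\mathcal M_{q/4}\le q|H|/(4|U|)$ and $\EE\mathcal M_{q/2}\ge0$, there are $\alpha$ and $x\in H$ with $\EE k_x\le2$. Fix them.

Every $v\in N(H)$ is a clear point of a marked component with probability at least $\delta'\coloneqq e^{-2}(1-e^{-q\delta/4})^2$. Indeed, it suffices that $\Pi$ has a nucleus at one of the points $y$ in the definition of $N(H)$, that $\Pi_\alpha$ has a nucleus in $B_{2t}(y)$, and that $v$ and a point within distance $t$ of both nuclei are clear.

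Let $\zeta$ be the $\rho_x$-mass of the clear points in marked components. The total black intensity is at most $q/|U|$. Hence two applications of the Cauchy--Schwarz inequality give
$$
\sum_{u,v}\rho_x(u)\rho_x(v)\tau_q(u,v)\ge\EE\Big[\frac{\zeta^2}{k_x};\,k_x\ge1\Big]\ge\frac{(\EE\zeta)^2}{\EE k_x}\ge\frac{(\delta')^2}2.
$$
For large $K$ this contradicts Lemma~\ref{lm:noscatter}.
\end{proof}

Fix this $K$. We draw two consequences. The first selects for each point a set of neighbors that is small enough for Lemma~\ref{lm:chains}~(iii).

\begin{lemma}[\textsc{Parents}]\label{lm:parents}
There are sets $\Par(y)\subset B_{2t}(y)$ with $|\Par(y)|\le|U|$, for $y\in\Gamma$, such that none of the sets
$$
\Bad(x)\coloneqq\big\{v\in xU\cap\Gamma_X:x\notin\Par(y)\text{ for at least }\eps|U|\text{ points }y\in vU\big\},
$$
$x\in\Gamma$, carries a $K$-scattered measure.
\end{lemma}

\begin{proof}
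Let $H$ be finite. Enumerate it as $x_1,\ldots,x_n$, where $x_i$ is the point given by Proposition~\ref{prop:sparse} for $H_i\coloneqq H\setminus\{x_1,\ldots,x_{i-1}\}$. Let $\Par(y)$ consist of the $|U|$ points of $B_{2t}(y)\cap H$ with the largest indices, or of all these points if there are fewer.

If $v\in x_iU$, $y\in vU$ and $x_i\notin\Par(y)$, then $|B_{2t}(y)\cap H_i|\ge|U|$. So $\Bad(x_i)\subset x_iU\cap N(H_i)$, and the assertion holds for all $x\in H$. Finally, let $H\uparrow\Gamma$ along a subsequence on which each $\Par(y)$ is eventually constant. Each $\Bad(x)$ depends on only finitely many of these sets, so the assertion passes to the limit.
\end{proof}

Let $1\le s\le t/4$. For $a=(x,y)\in U'$, let $a_s\in\Gamma_X$ be the point at distance $s$ from $o$ on a fixed geodesic from $o$ to $x$. Then
\begin{equation}\label{eq:prefix}
|a_s|=s\qquad\text{and}\qquad\dist(a_s,a)\le t-s.
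\end{equation}
Whenever $a,a',b,z$ appear as random variables, they are independent and uniform on $U'$. Let $\nu_s$ be the law of $a_s$, and put
$$
m_s(y)\coloneqq\PP(y\in a_sU),\qquad\text{so that}\quad\sum_{y\in\Gamma}m_s(y)=|U|.
$$
By \eqref{eq:prefix}, we have $AU\supset\{a\in U':a_s\in A\}B_s$. With \eqref{eq:expansion}, this shows that
\begin{equation}\label{eq:nu}
\nu_s\text{ is $(\gamma^s/3)$-scattered.}
\end{equation}
Given a number $\theta_s>0$, we call $w\in\operatorname{supp}\nu_s$
\begin{itemize}
\item {\bf light} if $\PP\big(m_s(wb)\le\theta_s\big)\ge1-\eps$,
\item {\bf heavy} if $\PP\big(m_s(wb)\ge\theta_s/L\big)\ge1-\eps$, where $L\coloneqq3K/(\eps\delta)$.
\end{itemize}
A point may be both. It is essential that $L$ does not depend on $s$.

\begin{lemma}[\textsc{Light and heavy points}]\label{lm:heavy}
There is $\theta_s\in(0,L\gamma^{-s}]$ such that $a_s$ is light with probability at least $1/2$ and heavy with probability at least $1/2-\eps$.
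\end{lemma}

\begin{proof}
We drop the index $s$ from $m,\nu,\theta$. For $w\in\operatorname{supp}\nu$, let $\ell(w)>0$ be the largest number with $\PP(m(wb)\ge\ell(w))\ge\eps$. Let $\theta$ be a median of $\ell$ under $\nu$. Every $w$ with $\ell(w)\le\theta$ is light, which proves the claim about light points.

We next show the following.
\begin{itemize}
\item[$(*)$] If $V\subset\operatorname{supp}\nu$ and $\nu(V)>\eps$, then there are $y\in\Gamma$ and a probability measure $\rho\le\nu/(\delta m(y))$ on $\{w\in V:\ell(w)\le m(y)\}$ which is not $K$-scattered.
\end{itemize}
Form a bipartite graph between $V$ and $VU$ by joining $w$ to $y\in wU$ whenever $m(y)\ge\ell(w)$. Give this edge the weight $\nu(w)$. Every $w\in V$ has at least $\eps|U|/3$ edges, so the total weight exceeds $\eps^2|U|/3=2\delta|U|$. Repeatedly delete a vertex $w$ with fewer than $\delta|U|$ remaining edges, or a vertex $y$ whose remaining edges weigh less than $\delta m(y)$. The deleted weight is at most $\delta|U|+\delta\sum_ym(y)=2\delta|U|$, so a non-empty graph remains.

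Let $H$ be the set of remaining vertices $y$. All remaining vertices $w$ lie in $N(H)$. Take $y\in H$ from Proposition~\ref{prop:sparse}, and let $\rho$ be $\nu$ conditioned on the remaining neighbors of $y$. These lie in $yU\cap N(H)$, so $(*)$ follows.

Apply $(*)$ to $V=\{\ell\ge\theta\}$. Then $m(y)\ge\theta$, so $\rho$ is $(\delta\theta\gamma^s/3)$-scattered by \eqref{eq:nu}. Hence $\delta\theta\gamma^s/3<K$, and $\theta\le L\gamma^{-s}$.

Now let $V$ be the set of $w$ with $\PP(m(wb)<\ell(w)/L)>\eps$. Suppose that $\nu(V)>\eps$, and take $y,\rho$ from $(*)$. Let $A\subset\operatorname{supp}\rho$. For each $w\in A$, at least $\eps|U|/3$ points $y'\in wU$ satisfy $m(y')<m(y)/L$. Double counting gives
$$
\frac{\eps|U|}3\,\nu(A)\le\sum_{y'\in AU:\ m(y')<m(y)/L}m(y')\le\frac{|AU|\,m(y)}L.
$$
Since $\nu(A)\ge\delta m(y)\rho(A)$, this says that $\rho$ is $K$-scattered, a contradiction. Thus $\nu(V)\le\eps$. Every $w\notin V$ with $\ell(w)\ge\theta$ is heavy, which completes the proof.
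\end{proof}

\subsection{Every scale is critical}

The next lemma replaces the estimate on covering a segment of length $2s$. We consider a step $wb_s$, followed by the choice of a nucleus $wb_sz$ near its endpoint. The lemma compares the probability of choosing a given nucleus with the probability that the step is connected. The proof exchanges left and right multiplication, as in the entropy inequality of Kaimanovich and Vershik \cite{KV83}.

\begin{lemma}\label{lm:link}
There is a constant $C_1$, independent of $s$, such that for every heavy $w\in\operatorname{supp}\nu_s$ there is a set $\mathcal E_w\subset U'\times U'$ with the following properties:
\begin{itemize}
\item[{\rm(i)}] for at least a third of all $b\in U'$, we have $(b,z)\in\mathcal E_w$ for a proportion at least $1-2\eps$ of all $z\in U'$,
\item[{\rm(ii)}] $m_s(b_sz)\le\theta_s$ for all $(b,z)\in\mathcal E_w$,
\item[{\rm(iii)}] for every $y\in\Gamma$,
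$$
\EE\bigg[\frac{\one\{(b,z)\in\mathcal E_w,\ b_sz=y\}}{\tau_q(wb_s)}\bigg]\le\frac{C_1}{|U|}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We write $m=m_s$ and $\theta=\theta_s$, and use chains with base point $o$. Call a pair $(b,a')$ {\bf good} if $m(a'_sb^{-1})\le\theta$. The set $U'$ is symmetric, so $b^{-1}$ is uniform on $U'$. Hence the probability that $a'_s$ is light and $(b,a')$ is not good is at most $\eps$. By Markov's inequality, all but a proportion $4\eps$ of the $b\in U'$ form a good pair with at least a quarter of all $a'$. Let $Q$ be the set of such $b$ which also satisfy $m(wb)\ge\theta/L$. Since $w$ is heavy, $\PP(b\in Q)\ge1-5\eps$. Put
$$
n(y)\coloneqq\PP(b\in Q,\ y\in b_sU)\le m(y).
$$
We claim that
\begin{equation}\label{eq:twostep}
F(wy)\ge\frac{\kappa^2}{36L}\,n(y)\qquad\text{whenever }m(y)\le\theta.
\end{equation}
To see this, consider
$$
I\coloneqq\big\{wb(a'_s)^{-1}:b\in Q,\ y\in b_sU,\ (b,a')\text{ is good}\big\}.
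$$
We check three facts about $I$.

First, $I\subset B_{2t}(wy)$. Indeed, by \eqref{eq:prefix}, both $wb(a'_s)^{-1}$ and $wy$ are within distance $t$ of $wb_s$.

Second, $|I|\ge n(y)|U|/(12\theta)$. Indeed, a random pair $(b,a')$ satisfies the conditions defining $I$ with probability at least $n(y)/4$. On the other hand, if $wg\in I$, then $m(g^{-1})\le\theta$, and
$$
\PP\big(b(a'_s)^{-1}=g\big)=\frac{\PP(ga'_s\in U')}{|U'|}\le\frac{m(g^{-1})}{|U'|}\le\frac{3\theta}{|U|}.
$$

Third, $F\ge\kappa\theta/(3L)$ on $I$. Indeed, let $x=wb(a'_s)^{-1}\in I$. There are $m(wb)|U'|\ge\theta|U|/(3L)$ points $a\in U'$ with $wb\in a_sU$. Each of them satisfies $\dist(a,x)\le(t-s)+t+s=2t$, so Lemma~\ref{lm:chains}~(ii) applies.

Now apply Lemma~\ref{lm:chains}~(iii) to a subset of $I$ of size $\min\{|I|,|U|\}$. Since $n(y)\le\theta$, this size is still at least $n(y)|U|/(12\theta)$. This proves \eqref{eq:twostep}.

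By \eqref{eq:twostep} and Lemma~\ref{lm:chains}~(i) and (iii), for each fixed $b$ we have
$$
\tau_q(wb_s)\ge c_1\,\EE_z\big[n(b_sz)\one\{m(b_sz)\le\theta\}\big],\qquad c_1\coloneqq\frac{\kappa^3}{108eL}.
$$
Let $\mathcal E_w$ be the set of pairs $(b,z)$ with
$$
b\in Q,\qquad m(b_sz)\le\theta,\qquad c_1\eps\,n(b_sz)\le\tau_q(wb_s).
$$
Then (ii) holds. With probability at least $1/2-5\eps>1/3$, we have $b\in Q$ and $b_s$ is light. For such $b$, the second condition fails for a proportion at most $\eps$ of all $z$, and so does the third among those $z$ that satisfy the second, by Markov's inequality. This gives (i). The event in (iii) has probability at most $n(y)/|U'|$, and on it $\tau_q(wb_s)\ge c_1\eps n(y)$. So (iii) holds with $C_1=3/(c_1\eps)$.
\end{proof}

\subsection{Combining many scales}

Fix an integer $J\ge80eC_1/\kappa$. Choose integers $0=s_0<s_1<\dots<s_J$, independent of $t$, such that
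\begin{equation}\label{eq:scales}
3K\gamma^{-s_j}\le\eps\qquad\text{and}\qquad3L\gamma^{-s_j}|B_{2s_{j-1}}|\le\eps\qquad(1\le j\le J).
\end{equation}
Now fix a large $t\in\mathcal T$ with $t\ge4s_J$. Let $U^*$ be the set of $a\in U'$ such that $a_{s_j}$ is heavy for at least $J/4$ indices $j$. Lemma~\ref{lm:heavy} gives $|U^*|\ge(1/4-\eps)|U'|\ge|U'|/5$.

We define a Markov chain on $\Gamma_X\times U^*$. The state $(v,a)$ has {\bf position} $v$ and {\bf site} $va$. From this state, choose $j$ uniformly among the indices for which $a_{s_j}$ is heavy, and put $s=s_j$ and $w=a_s$. Then choose $(b,z)$ uniformly among the pairs in $\mathcal E_w$ that satisfy
\begin{equation}\label{eq:allowed}
z\in U^*,\qquad va\in\Par(vwb_sz),\qquad|wb_sz|>t+2s_{j-1}.
\end{equation}
The next state is $(vwb_s,z)$.

These pairs make up at least $1/20$ of $U'\times U'$. Indeed, by Lemma~\ref{lm:link}~(i), a proportion at least $\frac13(\frac15-2\eps)\ge\frac1{20}+5\eps$ of all pairs lie in $\mathcal E_w$ and have $z\in U^*$. The other two conditions remove a proportion at most $5\eps$:
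\begin{itemize}
\item By \eqref{eq:prefix}, the point $vwb_s$ lies in $vaU\cap\Gamma_X$. Its law is $(\gamma^s/3)$-scattered by \eqref{eq:nu}. So Lemma~\ref{lm:parents} and \eqref{eq:scales} give $\PP(vwb_s\in\Bad(va))\le\eps$. Outside this event, the second condition fails for a proportion at most $3\eps$ of all $z$.
\item By Lemma~\ref{lm:link}~(ii), $\PP((b,z)\in\mathcal E_w,\ b_sz=y)\le3\theta_s/|U|$ for every $y$. At most $|U||B_{2s_{j-1}}|$ values of $b_sz$ violate the third condition. By Lemma~\ref{lm:heavy} and \eqref{eq:scales}, they account for a proportion at most $\eps$.
\end{itemize}

\begin{proposition}\label{prop:walk}
Let $V_n$ be the position at time $n$. There is $C_t<\infty$, depending on $t$, such that for every initial state $(v_0,a)$, every $n\ge1$ and every $v\in\Gamma_X$,
$$
\PP(V_n=v)\le C_te^{-n}\tau_q(v_0,v)^2.
$$
\end{proposition}

\begin{proof}
Let $\xi_n$ be the site at time $n$. If the first step uses the index $j$, then $t+2s_{j-1}<\dist(V_0,\xi_1)\le t+2s_j$. So $\xi_1$ determines $j$. Lemma~\ref{lm:link}~(iii) therefore gives, for every initial state and every $x\in\Gamma$,
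\begin{equation}\label{eq:onestep}
\EE\bigg[\frac{\one\{\xi_1=x\}}{\tau_q(V_0,V_1)}\bigg]\le\frac4J\cdot20\cdot\frac{C_1}{|U|}\le\frac{\kappa}{e|U|}.
\end{equation}
Let $\mathcal N$ be the number of sequences $x_0,\ldots,x_n$ with $x_0=v_0a$, $x_{i-1}\in\Par(x_i)$ for all $i$, and $x_n\in vU$. If $V_n=v$, then $(\xi_0,\ldots,\xi_n)$ is such a sequence, by \eqref{eq:allowed}. In that case also $\prod_i\tau_q(V_{i-1},V_i)\le\tau_q(v_0,v)$, by \eqref{eq:FKG}. Iterating \eqref{eq:onestep} with the Markov property, we get
$$
\PP(V_n=v)\le\tau_q(v_0,v)\,e^{-n}\Big(\frac\kappa{|U|}\Big)^n\mathcal N.
$$

We now bound $\mathcal N$ using chains with base point $v_0$. Lemma~\ref{lm:chains} gives $F(x_0)\ge\kappa$, as well as
$$
F(y)\ge\Phi(\Par(y))\ge\frac\kappa{|U|}\sum_{x\in\Par(y)}F(x),\qquad\tau_q(v_0,v)\ge\frac\kappa{e|U|}\sum_{y\in vU}F(y).
$$
Substituting the first inequality $n$ times into the second yields
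$$
\tau_q(v_0,v)\ge\frac{\kappa^2}{e|U|}\Big(\frac\kappa{|U|}\Big)^n\mathcal N.
$$
The claim follows with $C_t=e|U|/\kappa^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run the Markov chain from any state. The increment $V_i^{-1}V_{i+k}$ lies in $B^X_{2s_Jk}$, so its Shannon entropy $\mathsf H(i,k)$ is bounded in $i$. Fix a Banach limit, and let $\mathsf H(k)$ be its value on the sequence $(\mathsf H(i,k))_i$. We have $\mathsf H(i,k+k')\le\mathsf H(i,k)+\mathsf H(i+k,k')$. Hence $\mathsf H(k)$ is subadditive, and $\mathsf H(k)/k$ converges to its infimum $\mathsf h$. Choose $k$ so large that
\begin{equation}\label{eq:choicek}
\mathsf H(k)-k\mathsf h\le k-\log C_t-1.
\end{equation}

Proposition~\ref{prop:walk} and the Markov property give $\PP(V_i^{-1}V_{i+k}=g)\le C_te^{-k}\tau_q(g)^2$ for all $i$ and $g$. Therefore
$$
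\EE\log\big(\tau_q(V_i^{-1}V_{i+k})^2\big)\ge k-\log C_t-\mathsf H(i,k).
$$
Define $W_n$ and $Z_n$ as in Section~\ref{sec:criterion}, with $S=B^X_{2s_Jk}$. By Jensen's inequality, for every $i$,
\begin{align*}
\log Z_n&\ge\mathsf H(i,nk)+\EE\log W_n(V_i^{-1}V_{i+nk})\\
&\ge\mathsf H(i,nk)+\sum_{l=0}^{n-1}\big(k-\log C_t-\mathsf H(i+lk,k)\big).
\end{align*}
We take the Banach limit in $i$, and use $\mathsf H(nk)\ge nk\mathsf h$ and \eqref{eq:choicek}. The result is $\log Z_n\ge n$. By Theorem~\ref{thm:criterion}, the $(t,2q)$-model has long-range order. This contradicts $t\in\mathcal T$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $t_\lambda\to\infty$ as $\lambda\to0$. Theorem~\ref{thm:general} and \eqref{eq:reduction} give $\limsup_{\lambda\to0}p_u(\lambda)\le8\Delta q$ for every $q\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
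Since $M$ grows exponentially, $t\coloneqq t_\lambda\in\Theta(\log(1/\lambda))$. Also $|U|\ge|B^X_{t-1}||B_1^Y|$. Let $\eta>0$ be a small constant.

If $h_Y<h_X$, the points $(x,y)\in U$ with $|x|\le\eta t$ have volume at most $|B^X_{\eta t}||B_t^Y|\in o(|U|)$. Otherwise both factors have regular growth, and the points with $|x|,|y|\le\eta t$ have volume $o(|U|)$. In this second case we may exchange the factors, depending on $t$. So in both cases we may assume that at least a third of $U$ lies in slices $B^X_{r(y)}\times\{y\}$ with $r(y)\ge\eta t$.

For such a slice, regular growth gives $e^{h_Xs}|B^X_{r(y)-s}|\ge c|B^X_{r(y)}|$ for all $1\le s\le\eta t/2$. Hence $G_X(t)\ge c't$. Proposition~\ref{prop:geodesic} applies with $q=C/t$, and \eqref{eq:reduction} yields $p_u(\lambda)\le2\Delta C/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The tree $\TT_d$ has regular growth, and $h_Y<\log(d-1)$. The upper bound is thus given by Theorem~\ref{thm:rate}, and the lower bound by Proposition~\ref{prop:lower}.
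\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symm}]
By Knieper \cite{Kn97}, a symmetric space $X$ of non-compact type and rank $k$ satisfies $|B_r^X|\in\Theta(r^{(k-1)/2}e^{h_Xr})$ with $h_X>0$. If $M$ is reducible, then $M=X\times Y$, where $X$ is of non-compact type and $Y$ is either Euclidean or of non-compact type. Theorem~\ref{thm:rate} applies in both cases. If $M$ is irreducible, it is the symmetric space of a connected simple Lie group of real rank at least two. Such a group has property~(T), so $p_u(\lambda)\to0$ by \cite[Theorem 1.1]{GR25}.
\end{proof}

\section{Future perspectives}

\begin{question}[\textsc{Rates}]
Our proof of Theorem~\ref{thm:main} gives no rate. Does $p_u(\lambda)\in O(1/\log(1/\lambda))$ hold on every non-amenable direct product? What is the order of $p_u(\lambda)$ on $\TT_d\times\TT_d$, where \eqref{eq:Ysum} fails?
\end{question}

\begin{question}[\textsc{Generators that mix the factors}]
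Theorem~\ref{thm:main} allows any finite generating sets of the two groups, and uses their union for the product. It does not cover arbitrary generating sets of $\Gamma_X\times\Gamma_Y$, so the last question of \cite[Section 6]{DGKRW} remains open in that generality. Does $p_u(\lambda)\to0$ on every Cayley graph of the product of two non-abelian free groups?
\end{question}

\appendix

\section{Additional proof from Section~\ref{sec:basic}}\label{app}

We follow the scheme of \cite{GR25,DGKRW}, which rests on \cite{LS99,HP99}, with an invariant vector in place of cluster frequencies.

\begin{proof}[Proof of Theorem~\ref{thm:LRO} for symmetric spaces]
Volumes in $M$ grow at least quadratically and at most exponentially. By the Borel--Cantelli lemma, a.s.\ for all large $n$ every ball of radius $n/2$ centered in $B_{2n}$ contains a nucleus. Hence the Voronoi cells are bounded, and each bounded set meets finitely many of them. The Delaunay graph, which joins intersecting cells, is therefore connected and locally finite. Clusters correspond to its black components.

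The action of $\Gamma$ on the configuration is ergodic. So if the unbounded cluster exists and is unique with positive probability, this holds a.s., and the FKG-inequality gives long-range order.

Conversely, suppose that $\PP(u\leftrightarrow v)\ge c>0$ for all $u,v$ at some $p<1$. Consider the Hilbert space of measurable maps $\psi$ that assign to a configuration $\omega$ an $\ell^2$-function on its clusters, with squared norm $\EE\|\psi(\omega)\|^2$. The group $\Gamma$ acts on it unitarily. For $g\in\Gamma$, let $\psi_g$ be the indicator of the cluster of $g$, or $0$ if $g$ is white. Then $\langle\psi_g,\psi_{g'}\rangle\ge c$. The element of least norm in the closed convex hull of the $\psi_g$ is thus invariant, non-negative and non-zero. By ergodicity it is a.s.\ non-zero. Call the finitely many clusters on which it is maximal {\bf special}.

Let $p<p'<1$, and pass to $p'$ by recoloring white cells independently. Let $D$ be the Delaunay distance to the union of the special clusters. Suppose that an unbounded $p'$-cluster $\mathcal C$ contains no special cluster, so that $k\coloneqq\min_{\mathcal C}D\ge2$.

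A.s.\ this minimum is attained at infinitely many cells. Otherwise, let each nucleus of such a cluster split unit mass among the nuclei of the minimizing cells. The expected mass sent from a fundamental domain of $\Gamma$ would be finite and the expected mass received would be infinite, contrary to the Mass Transport Principle.

Thus $\mathcal C$ is a black component of $\{D\ge k\}$ with infinitely many neighbors in $\{D=k-1\}$, all of them white. Given the configuration at $p$ and the new colors in $\{D\ge k\}$, these neighbors are black independently, each with probability at least $p'-p$. So a.s.\ no such $\mathcal C$ exists.

Hence there are finitely many unbounded $p'$-clusters, and long-range order shows that there is at least one. They can be merged by turning finitely many cells black. The unbounded cluster is therefore unique with positive probability, and $p_u(\lambda)\le p'$.
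\end{proof}

\end{document}
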